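\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{The independent set sequence of random graphs\\ and random bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $i_t(G)$ for the number of independent $t$-sets of a graph $G$. We prove that the sequence $\{i_t(G(n,p))\}_{t\ge0}$ is unimodal with probability tending to $1$ whenever $np$ exceeds an absolute constant. For large $np$ it is in fact log-concave up to a $(1-\eps)$ fraction of the independence number, and we estimate its second logarithmic differences throughout this range. A consequence is a local central limit theorem for the hard-core model on a sparse random graph, at fugacities far beyond the uniqueness threshold.

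We also prove that the random equi-bipartite graph has a unimodal independent set sequence whenever its average degree tends to infinity. In this range Galvin had shown a partial form of unimodality.
\end{abstract}

\section{Introduction and statement of results}

The {\em independent set sequence} of a graph $G$ is $\{i_t(G)\}_{t\geq 0}$, where $i_t(G)$ counts the $t$-sets of vertices that contain no edge. Its generating function is $P(G,\lambda)=\sum_t i_t(G)\lambda^t$, and its last nonzero term is at the independence number $\alpha(G)$. The sequence is {\em unimodal} if it weakly increases up to some point and weakly decreases afterwards. It is {\em log-concave at $t$} if $i_t^2\ge i_{t-1}i_{t+1}$.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} found that the terms of this sequence can occur in any relative order, and asked whether it is unimodal for trees and forests. Proofs have recently been given for large forests by Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ}, and for all forests by Li, Vallier and Zhang \cite{LVZ}. Levit and Mandrescu \cite{LM} conjectured unimodality for all bipartite graphs, and proved for these graphs that
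\begin{equation}\label{eq-LM}
i_{t+1}(G)\le i_t(G)\qquad\mbox{for all } t\ge (2\alpha(G)-1)/3 .
\end{equation}
Their conjecture was refuted by Bhattacharyya and Kahn \cite{BK}.

This leaves the question of whether a {\em typical} graph of given density has a unimodal sequence. We consider the binomial random graph $G(n,p)$ and the random equi-bipartite graph $G(n,n,p)$, which has two classes of size $n$ and edge probability $p$ between them. We say that an event holds {\em a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

Galvin \cite{GalvinTwo} proved that $G(n,n,p)$ is a.a.s.\ unimodal for fixed $p$, with similar results for $p$ down to about $n^{-1/2}$. For all $p$ with $np\to\infty$ he proved in \cite{GalvinReg} a partial statement, which compares $i_j$ with $i_k$ when $|j-k|$ exceeds a certain $o(n)$ step and both indices stay $\eps n$ away from the middle and the ends. For $G(n,d/n)$ with $d$ a large constant, Heilman \cite{Heilman} obtained the expected monotonicity outside a window around the mode, whose width is a small constant fraction of $\alpha(G)$. Our first result removes the window and applies at all larger densities.

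\begin{thm}\label{thm-uni}
There is an absolute constant $d_0$ such that, for every $p=p(n)\ge d_0/n$, the independent set sequence of $G(n,p)$ is a.a.s.\ unimodal.
\end{thm}

This will follow from a much more precise statement. Throughout the paper $q=1-p$ and $d=np$.

\begin{thm}\label{thm-lc}
For each $0<\eps<1/2$ there is $d_0(\eps)$ with the following property. If $d\ge d_0(\eps)$ and $p<1$, then a.a.s.\ the numbers $i_t=i_t(G(n,p))$ satisfy $i_{t+1}>0$ and
$$
\left|\,\ln\frac{i_t^2}{i_{t-1}i_{t+1}}-\ln\frac{t+1}{tq}\,\right|\le\frac{\eps}{t}
\qquad\mbox{for all } 1\le t\le \frac{(2-\eps)\ln d}{\ln(1/q)} .
$$
In particular the sequence is log-concave at all these $t$.
\end{thm}

For large $d$ and $p$ bounded away from $1$, the independence number is close to $2\ln d/\ln(1/q)$ (see \cite{Frieze} for the sparse case). So the theorem covers all but a small final portion of the sequence. The mode lies near the middle of this range. In sparse graphs the second half is the region in which the space of independent $t$-sets shatters into many well-separated clusters \cite{CE}.

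The {\em hard-core model} at fugacity $\lambda$ selects an independent set $I$ with probability $\lambda^{|I|}/P(G,\lambda)$. For graphs of bounded maximum degree, Jain, Perkins, Sah and Sawhney \cite{JPSS} proved a local central limit theorem for $|I|$ below the uniqueness threshold, which is of order the reciprocal of the degree. On a random graph we can go much further.

\begin{cor}\label{cor-clt}
Fix $\eps>0$, then a sufficiently large $d$, and then $0<\lambda\le d^{1-\eps}$. For $G=G(n,d/n)$ there are a.a.s.\ numbers $\mu$ and $\sigma^2$ of order $n$, depending on $G$, such that uniformly in $t$,
$$
\frac{i_t(G)\lambda^t}{P(G,\lambda)}=\frac{1}{\sqrt{2\pi}\,\sigma}\left(e^{-(t-\mu)^2/(2\sigma^2)}+o(1)\right).
$$
\end{cor}

In the bipartite case we obtain full unimodality over the whole range of $p$ considered in \cite{GalvinReg}.

\begin{thm}\label{thm-bip}
If $np\to\infty$ then the independent set sequence of $G(n,n,p)$ is a.a.s.\ unimodal, with mode $(1+o(1))n/2$.
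\end{thm}

We do not settle the case $np<d_0$ of $G(n,p)$, or the case of bounded $np$ in $G(n,n,p)$.

\medskip

The earlier approach to these questions was to estimate each $i_t$ separately. For fixed $d$, however, $\ln i_t$ has random fluctuations of order $\sqrt n$, while its second differences are only of order $1/n$. We work instead with the probability that a uniform independent $t$-set contains a given set $S$. Deleting one vertex gives a linear relation between these probabilities, a fixed-size version of the Kirkwood--Salsburg equations \cite{Ruelle}. The usual estimates for these equations sum over the $d$ neighbours of a vertex, and so need density $O(1/d)$. In a random graph the centred sum is a martingale, and in $L^r$ it costs only $\sqrt d$. As independent sets have density $O(\ln d/d)$, this leaves enough room to difference the equations twice in $t$. Vertex deletion is used in the spirit of Talagrand's cavity method \cite{TalagrandBook}.

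Theorem \ref{thm-lc} is proved in Section \ref{sec-lc}, and its two consequences in Section \ref{sec-uni}. Section \ref{sec-bip}, on Theorem \ref{thm-bip}, can be read independently.

\section{Proof of Theorem \ref{thm-lc}}\label{sec-lc}

\subsection{Preliminaries}

Put $L=\ln d$, so that the range of $t$ in the theorem is given by $q^{-t}\le d^{2-\eps}$. The positive constants $c,C$ may depend on $\eps$ and on parameters described as fixed, but not on $d$ or $n$. We take $d$ large in terms of all these, and $n$ sufficiently large. The symbols $\Pr$, $\E$ and $\|\cdot\|_r$ refer to the random graph. The symbol $\langle\cdot\rangle$ denotes an average over independent, uniformly chosen independent sets $I,I_1,I_2,\ldots$ of a given size in a given graph.

We use two standard inequalities. The first is Talagrand's \cite{Talagrand}. Let $\cA,\cB$ be events in a product space. Suppose that for each $x\in\cA$ there is a nonnegative vector $(a_i)$ of Euclidean norm at most $1$ with $\sum_{i:x_i\ne y_i}a_i\ge u$ for all $y\in\cB$. Then
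\begin{equation}\label{eq-Tal}
\Pr(\cA)\Pr(\cB)\le e^{-u^2/4}.
\end{equation}
The second is Burkholder's \cite{Burkholder}. For fixed $r\ge2$, martingale differences $D_i$ satisfy
\begin{equation}\label{eq-Burk}
\Big\|\sum_i D_i\Big\|_r\le C\Big\|\sum_i \E(D_i^2\mid \mbox{past})\Big\|_{r/2}^{1/2}+C\Big(\sum_i\|D_i\|_r^r\Big)^{1/r}.
\end{equation}

Since vertices will be deleted, we let $G=G(\nu,p)$ with $\nu\le n$, keeping $d=np$. Define
$$
Z_t=\frac{i_t(G)}{{\nu\choose t}q^{t\choose 2}},\qquad
\Lambda_t=\frac{q^{t-1}i_{t-1}(G)}{i_t(G)},\qquad
Y_t=\frac{t}{\nu\Lambda_t}.
$$
Let $m_t(S)$ be the fraction of independent $t$-sets that contain $S$. Note that $\E Z_t=1$, and that our aim is to show that $Y_{t+1}/Y_t$ is very close to $1$.

Fix a vertex $v$ with neighbourhood $N$, and use primes for quantities computed in $G'=G-v$. The set $N$ is independent of $G'$; write $\E_N$ for the expectation over $N$ alone. For $S\not\ni v$ put
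$$
X_t(S)=q^{1-t}\langle\one\{S\subseteq I,\ I\cap N=\emptyset\}\rangle,
$$
where $I$ is an independent $(t-1)$-set of $G'$. Abbreviate $X_t=X_t(\emptyset)$ and $g_t=\Lambda_t'X_t$. Exactly $i_t(G')\Lambda'_tX_t(S)$ independent $t$-sets of $G$ contain $S\cup\{v\}$. Hence
\begin{equation}\label{eq-cavity}
i_t(G)=(1+g_t)\,i_t(G'),\qquad (1+g_t)\,m_t(S\cup\{v\})=\Lambda_t'X_t(S).
\end{equation}
Counting pairs $(I,v)$ with $v\in I$, and applying the first identity at $t-1$, we also get
\begin{equation}\label{eq-Y}
Y_t=\frac1\nu\sum_v\frac{X_t}{1+g_{t-1}},
\end{equation}
where $X_t$ and $g_{t-1}$ are formed at the vertex $v$. Finally $\E_NX_t=1$, and for each positive integer $r$,
\begin{equation}\label{eq-Xr}
\E_NX_t(S)^r\le\Big\langle\one\{S\subseteq I_1\cap\cdots\cap I_r\}\prod_{i<j}q^{-|I_i\cap I_j|}\Big\rangle ,
\end{equation}
because $N$ avoids $\bigcup I_j$ with probability $q^{|\bigcup I_j|}$.

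We shall need the second moment of $Z_t$. Splitting pairs of $t$-sets by the size $j$ of their intersection gives $\E Z_t^2=\sum_jh_j$, where
\begin{equation}\label{eq-hj}
h_j=\frac{{t\choose j}{\nu-t\choose t-j}}{{\nu\choose t}}\,q^{-{j\choose2}}\le{t\choose j}\Big(\frac t\nu\Big)^jq^{-{j\choose2}}.
\end{equation}
If $\nu\ge n/2$ and $q^{-t}\le d^{2-\eps/4}$, then $t/\nu\le4L/d$, and so
\begin{equation}\label{eq-hj2}
h_j\le{t\choose j}d^{-\eps j/10}.
\end{equation}

\subsection{Three rough estimates}

Call $(\nu,t)$ {\em admissible} if $n/2\le\nu\le n$, $t\ge n^{1/20}$ and $q^{-t}\le d^{2-\eps/2}$. In that case $p\le 2Ln^{-1/20}$. The first lemma combines the second moment method with concentration, as in \cite{Frieze,CE}.

\begin{lemma}\label{lem-lower}
Fix $\delta,\eta>0$. If $(\nu,t)$ is admissible and $q^{-t}\ge d^\delta$, then $\Pr(Z_t<d^{-\eta t})\le e^{-ct}$.
\end{lemma}

\noindent{\em Proof}: Let $\gamma=\min\{\eps/16,\eta/10\}$, $k=\lceil\gamma t\rceil$ and $s=t+k$. Then (\ref{eq-hj2}) applies at size $s$. By the Paley--Zygmund inequality, the event $\cA=\{Z_s\ge1/2\}$ has probability at least $\frac14\exp\{-sd^{-\eps/10}\}$. Let $\cB=\{Z_t<d^{-\eta t}\}$. View a graph as a point of a product space whose $v$th coordinate lists the neighbours of $v$ that precede it.

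Take $G\in\cA$ and put $a_v=m_s(\{v\})$, so that $\sum a_v^2\le s$. Let $G^*$ differ from $G$ on a set $D$ of coordinates with $\sum_{v\in D}a_v\le k/2$. At least half of the independent $s$-sets of $G$ have at most $k$ vertices in $D$, and each of these contains a $t$-set that is independent in $G^*$. Thus $i_t(G^*)\ge i_s(G)/(2{n\choose k})$.

Now $\E i_s\ge q^{ks}\,\E i_t\ge d^{-2k}\,\E i_t$. Also ${n\choose k}\le d^k$, because $k\ge\gamma\delta L/(2p)$. So $Z_t(G^*)\ge d^{-3k}/4$, and $G^*\notin\cB$. We may therefore apply (\ref{eq-Tal}) with $u=k/(2\sqrt s)$ to get
$$
\Pr(\cB)\le4\exp\{sd^{-\eps/10}-k^2/(16s)\}\le e^{-ct}. \eqno\qed
$$

\medskip

Taking $t$ with $q^{-t}$ close to $d$ and passing to subsets, we see in particular that $\Pr(i_t=0)\le e^{-ct}$ for every admissible pair.

\begin{lemma}\label{lem-overlap}
Fix $\delta>0$. If $(\nu,t)$ is admissible, then with probability at least $1-e^{-ct}$, all but an $e^{-t}$ fraction of the pairs $(I_1,I_2)$ of independent $t$-sets satisfy $q^{-|I_1\cap I_2|}\le d^\delta$.
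\end{lemma}

\noindent{\em Proof}: We may assume $q^{-t}>d^\delta$. An exceptional pair has $|I_1\cap I_2|>\delta t/2$. By (\ref{eq-hj2}), the expected number of such pairs is at most $2^td^{-\eps\delta t/20}(\E i_t)^2$. Apply Markov's inequality, and Lemma \ref{lem-lower} with $\eta=\eps\delta/80$. \qed

\medskip

The third estimate bounds the ratio of consecutive terms. It does not follow from Lemma \ref{lem-lower}, which allows an exponential error.

\begin{lemma}\label{lem-ratio}
If $\nu\ge3n/4$ and both $(\nu,t-1)$ and $(\nu,t)$ are admissible, then with probability at least $1-e^{-ct}$ we have $i_t>0$ and $\Lambda_t\le L^3t/n$.
\end{lemma}

\noindent{\em Proof}: Suppose first that $q^{-t}\le\sqrt d$. For a given $(t-1)$-set, the number of outside vertices with no neighbour in it is binomial with mean at least $nq^{t-1}/2$. It is below $nq^{t-1}/4$ with probability at most $\exp\{-n/(16\sqrt d)\}$. There are at most $\exp\{nL^2/d\}$ such sets. So with the required probability $ti_t\ge nq^{t-1}i_{t-1}/4$, which says that $\Lambda_t\le4t/n$.

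Now suppose that $q^{-t}>\sqrt d$. Let $s=\lceil\gamma n\rceil$, where $\gamma\le1/10$ is a constant to be chosen. Order the vertices at random, and let $G_j$ be the graph on the first $j$ of them. Put
$$
M_j=Z_{t-1}(G_j)-L^2Z_t(G_j),\qquad \cP=\{M_j>0\mbox{ for all }\nu-s\le j\le\nu\}.
$$
Given $G$, the sequence $M_\nu,M_{\nu-1},\ldots,M_{\nu-s}$ is a martingale. It is bounded above by $e^{3\gamma t}Z_{t-1}(G)$, since ${\nu\choose k}\le e^{3\gamma t}{\nu-s\choose k}$ for $k\le t$. We have
$$
Z_{t-1}(G_j)/Z_t(G_j)=\Lambda_t(G_j)(j-t+1)/t .
$$
So if $\Lambda_t(G)>L^3t/n$, then $M_\nu\ge Z_{t-1}(G)/2>0$. Stopping the martingale when it first becomes nonpositive gives $\Pr(\cP\mid G)\ge e^{-3\gamma t}/2$ for such $G$. Hence
\begin{equation}\label{eq-stop}
\Pr(i_t>0,\ \Lambda_t>L^3t/n)\le2e^{3\gamma t}\Pr(\cP).
\end{equation}

To bound $\Pr(\cP)$, expose the graphs $G_j$ in increasing order. Let $X^{(j)}$ be the variable $X_t$ for the step from $G_j$ to $G_{j+1}$. Call $G_j$ {\em good} if $i_t(G_j)>0$ and $\E((X^{(j)})^2\mid G_j)\le\sqrt d$. By (\ref{eq-Xr}), Lemmas \ref{lem-lower} and \ref{lem-overlap}, and Markov's inequality, there is $0<c_1\le 1/2$, not depending on $\gamma$, such that with probability at least $1-e^{-c_1t}$,
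\begin{equation}\label{eq-good}
G_{\nu-s},\ldots,G_{\nu-1}\mbox{ are good},\qquad Z_t(G_{\nu-s})\ge d^{-t},\qquad Z_t(G_\nu)\le e^t .
\end{equation}
On $\cP$ we have $\Lambda_t(G_j)\ge a:=L^2t/n$ for each $j$. So $\cP$, (\ref{eq-good}) and (\ref{eq-cavity}) together imply
$$
\prod_{j=\nu-s}^{\nu-1}(1+aX^{(j)})\le\frac{i_t(G_\nu)}{i_t(G_{\nu-s})}\le d^{2t}.
$$
On the other hand, for good $G_j$,
$$
\E\big((1+aX^{(j)})^{-1}\mid G_j\big)\le1-a+a^2\sqrt d\le e^{-a/2}.
$$
By Markov's inequality, $\cP$ and (\ref{eq-good}) occur together with probability at most $d^{2t}e^{-\gamma L^2t/2}\le e^{-t}$. Thus $\Pr(\cP)\le2e^{-c_1t}$, and we finish by taking $\gamma=c_1/10$ in (\ref{eq-stop}). \qed

\subsection{Moments of $m_t(S)$}

Fix $t_0\ge n^{1/10}$ with $q^{-t_0}\le2d^{2-\eps}$, and set
$$
\tau=t_0/n\le2L/d,\qquad \theta=d^{-9/10},\qquad K=\lceil\ln^2n\rceil,\qquad H=\lceil\ln^5n\rceil .
$$
Let $\cW_h$ be the set of pairs $(\nu,t)$ with $n-h\le\nu\le n$ and $|t-t_0|\le h$. All pairs in $\cW_{10H}$ are admissible, and for them $t=(1+o(1))t_0$. Also $q^{-k}\le2$ for $k\le H$. From here on, $r\ge2$ denotes a fixed integer.

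Call a number {\em negligible} if it is at most $\exp\{-n^c\}$, and an event negligible if its probability is. On the negligible event that the conclusion of Lemma \ref{lem-ratio} fails, we redefine $m_t(S)=0$ and $\Lambda_t=t/\nu$. We also put $X_t(S)=0$ if $i_{t-1}(G')=0$. Then we always have
\begin{equation}\label{eq-crude}
\Lambda_t\le2L^3\tau,\qquad L^{-3}\le Y_t\le d^2,\qquad 0\le X_t(S),\,g_t\le d^2 ,
\end{equation}
and the identities above hold outside a negligible event. The random variables below are at most $\exp\{\ln^4n\}$ in size, and the bounds we prove for their norms are at least $\exp\{-\ln^6n\}$. Negligible events and errors can therefore be absorbed, and we do this without further comment.

By (\ref{eq-Xr}) and Lemma \ref{lem-overlap} with $\delta=1/(100r)$, outside a negligible event and up to a negligible error,
\begin{equation}\label{eq-EN}
\E_NX_t(S)^r\le d^{r/100}\,m'_{t-1}(S)^r .
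\end{equation}

\begin{lemma}\label{lem-zero}
For $(\nu,t)\in\cW_{8H}$ and $|S|\le\ln^4n$ we have $\|m_t(S)\|_r\le d^{-19|S|/20}$.
\end{lemma}

\noindent{\em Proof}: By (\ref{eq-cavity}), (\ref{eq-crude}) and (\ref{eq-EN}), up to a negligible error,
$$
\|m_t(S\cup\{v\})\|_r\le2L^3\tau d^{1/100}\|m'_{t-1}(S)\|_r\le\tfrac12d^{-19/20}\|m'_{t-1}(S)\|_r .
$$
Iterate this until $S$ is empty. \qed

\medskip

We will have to estimate certain products without raising the exponent $r$, and so without H\"older's inequality. Symmetry makes this possible.

\begin{lemma}\label{lem-decouple}
Let $(\nu,t)\in\cW_{7H}$, $|S|=k\le K$ and $v\notin S$. Let $D$ be a function of $G$ with $|D|\le n^{10}$.
\begin{enumerate}
\item[(i)] If $D$ is unchanged by permuting the vertices other than $v$, then
$$\|Dm_t(S)\|_r\le2\theta^k(\|D\|_r+n^{-5}).$$
\item[(ii)] If $D$ depends only on the isomorphism type of $G'$, then
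$$\|DX_t(S)\|_r\le Cd^{1/100}\theta^k(\|D\|_r+n^{-5}),\qquad \|DX_t^2\|_r\le Cd^{1/50}(\|D\|_r+n^{-5}).$$
\end{enumerate}
\end{lemma}

\noindent{\em Proof}: Let $A$ be the average of $m_t(S)^r$ over all $k$-sets $S$. We claim that
\begin{equation}\label{eq-A}
\E(A-\theta^{rk})_+\le n^{-15r}\theta^{rk}.
\end{equation}
This is clear for $k=0$, so let $k\ge1$. If $\theta^r\le n^{-1/2}$, then $d\ge n^{1/(2r)}$. Lemma \ref{lem-zero} with exponent $r'=600r^2$ then bounds the left side by
$$
\theta^{rk}\,\E(m_t(S)/\theta^k)^{r'}\le\theta^{rk}d^{-r'/20}\le n^{-15r}\theta^{rk}.
$$
If $\theta^r>n^{-1/2}$, put $R=|I_1\cap\cdots\cap I_r|$. Then
$$
A=\Big\langle{R\choose k}\Big/{\nu\choose k}\Big\rangle\le\theta^{rk}+\langle\one\{R>\nu\theta^r\}\rangle .
$$
Let $k'=\lfloor\ln^4n\rfloor$. When $R>\nu\theta^r$ we have ${R\choose k'}/{\nu\choose k'}\ge(\theta^r/2)^{k'}$. Lemma \ref{lem-zero} for $k'$-sets therefore gives $\E\langle\one\{R>\nu\theta^r\}\rangle\le(2d^{-r/20})^{k'}\le e^{-k'}$, and (\ref{eq-A}) follows.

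In (i), the value of $\E|D|^rm_t(S)^r$ is the same for all $k$-sets $S\not\ni v$. Averaging over them shows that it is at most $2\E|D|^rA$, and we apply (\ref{eq-A}). For (ii), take the expectation over $N$ first, using (\ref{eq-EN}) with exponent $r$ or $2r$. Then apply the same averaging in $G'$. \qed

\medskip

The next lemma is the source of the square-root saving. For $u\ne v$ let $\chi_u=(p-\one\{u\in N\})/q$, and write $\chi_U=\prod_{u\in U}\chi_u$. The $\chi_u$ are independent, with mean zero and $\E|\chi_u|^r\le2p$.

\begin{lemma}\label{lem-chaos}
If the variables $c_U$ depend only on $G'$, then
$$
\Big\|\sum_{|U|=j}\chi_Uc_U\Big\|_r\le(C\sqrt d)^j\max_U\|c_U\|_r .
$$
\end{lemma}

\noindent{\em Proof}: Group the sets $U$ by their largest element $u$. The sum becomes $\sum_u\chi_uf_u$, where $f_u$ is a sum of the same form with $j-1$ in place of $j$, involving only earlier $\chi$'s. By (\ref{eq-Burk}) and the triangle inequality, its norm is at most $C(d^{1/2}+d^{1/r})\max_u\|f_u\|_r$. Now use induction on $j$. \qed

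\subsection{Differences in $t$}

Write $\nabla f_t=f_t-f_{t-1}$. We use the product rules
$$
\nabla(fg)_t=g_t\nabla f_t+f_{t-1}\nabla g_t,\qquad
\nabla^2(fg)_t=g_t\nabla^2f_t+2\nabla f_{t-1}\nabla g_t+f_{t-2}\nabla^2g_t .
$$
We also use Taylor's theorem in the following form. If $z_t$ is a sequence of vectors, and $M$ bounds the norm of the Hessian of $F$ on the segments joining its consecutive terms, then
\begin{equation}\label{eq-Taylor}
|\nabla^2F(z_t)|\le|F'(z_{t-1})\cdot\nabla^2z_t|+M\big(|\nabla z_t|^2+|\nabla z_{t-1}|^2\big).
\end{equation}

\begin{lemma}\label{lem-main}
For $a\in\{1,2\}$ and $(\nu,t)\in\cW_H$,
$$
\|\nabla^aY_t\|_r\le2d^{-1/3}t_0^{-a},\qquad \|\nabla^ag_t\|_r\le C\tau d^{1/50}t_0^{-a}.
$$
\end{lemma}

\noindent{\em Proof}: Given $a$ and $r$, let $\beta_h$ be the least number such that
$$
\|\nabla^am_t(S)\|_r\le\theta^{|S|}\beta_h,\qquad\|\nabla^aY_t\|_r\le d^{-1/3}\beta_h
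$$
for all $(\nu,t)\in\cW_h$ and $|S|\le K$. For $h\le(7-2a)H$ we will show that
\begin{equation}\label{eq-contract}
\beta_h\le b/2,\qquad\mbox{where } b=\beta_{h+3}+t_0^{-a}.
\end{equation}
By (\ref{eq-crude}) we always have $\beta_h\le\exp\{2\ln^3n\}$. So $\lfloor H/3\rfloor$ applications of (\ref{eq-contract}) give $\beta_h\le2t_0^{-a}$ for $h\le(6-2a)H$. This is the bound on $\nabla^aY_t$, and the bound on $\nabla^a g_t$ then follows from (\ref{eq-du}) below with $S=\emptyset$.

We treat $a=1$ first, for every fixed $r$. When $a=2$ we may therefore use all the estimates below for first differences, with $b=3/t_0$ and with exponent $2r$ or $4r$. Let $|S|=k\le K$. In Steps 1 and 2 we take $(\nu,t)\in\cW_{h+2}$, and in Steps 3 and 4 we take $(\nu,t)\in\cW_h$.

\medskip

\noindent{\bf Step 1 - Differences of $X_t(S)$}: We claim that
\begin{equation}\label{eq-dX}
\|\nabla^aX_t(S)\|_r\le C\theta^kb,\qquad\|\nabla^aX_t\|_r\le Cd^{-2/5}b .
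\end{equation}
Since $\one\{u\notin N\}=q(1+\chi_u)$, expanding the product over $u\in I\setminus S$ gives
\begin{equation}\label{eq-KS}
X_t(S)=q^{-k}\one\{S\cap N=\emptyset\}\sum_{U:\,U\cap S=\emptyset}\chi_U\,m'_{t-1}(S\cup U).
\end{equation}
The factor in front is at most $2$, and neither it nor $\chi_U$ depends on $t$.

The terms with $|U|>K$ sum in absolute value to at most
$$
2^{-K}\Big\langle\one\{S\subseteq I\}\prod_{u\in I\setminus S}(1+2|\chi_u|)\Big\rangle .
$$
For fixed $I$, the $L^r$ norm of the product is at most $e^{Cpt}\le d^C$. So by Lemma \ref{lem-zero}, the norm of these terms is at most $2^{-K}d^C\theta^k\le n^{-5}\theta^k$. The same holds at $t-1$ and $t-2$.

For $|U|=j\le K$ we have $\|\nabla^am'_{t-1}(S\cup U)\|_r\le\theta^{k+j}b$. When $k+j\le K$ this is the definition of $\beta_{h+3}$. Otherwise it follows from Lemma \ref{lem-zero}, since $4d^{-K/20}\le t_0^{-2}$. Lemma \ref{lem-chaos} now gives
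$$
\|\nabla^aX_t(S)\|_r\le2\theta^kb\sum_{j=0}^K(C\sqrt d\,\theta)^j+8n^{-5}\theta^k .
$$
As $\sqrt d\,\theta=d^{-2/5}$, this proves the first part of (\ref{eq-dX}). If $S=\emptyset$, then the term with $j=0$ is absent, because $m'_{t-1}(\emptyset)=1$. This proves the second part.

\medskip

\noindent{\bf Step 2 - Differences of $\Lambda'_tX_t(S)$}: Recall that $\Lambda'_t=t/((\nu-1)Y'_t)$ with $Y'_t\ge L^{-3}$. As a function of $(t/t_0,Y')$, this has first and second derivatives of size at most $CL^9\tau$. By the mean value theorem for $a=1$, and by (\ref{eq-Taylor}) for $a=2$,
\begin{equation}\label{eq-dL}
\|\nabla^a\Lambda'_t\|_r\le CL^9\tau b .
\end{equation}
Apply the product rule to $\Lambda'_tX_t(S)$.
\begin{itemize}
\item The term in which $\nabla^a$ falls on $X_t(S)$ has norm at most $CL^3\tau\theta^kb$, by (\ref{eq-crude}) and (\ref{eq-dX}).
\item The term in which $\nabla^a$ falls on $\Lambda'_t$ has norm at most $Cd^{1/100}L^9\tau\theta^kb$, by (\ref{eq-dL}) and Lemma \ref{lem-decouple}(ii).
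\item When $a=2$, the mixed term has norm at most $CL^9\tau\theta^kt_0^{-2}$, by H\"older's inequality and the estimates for first differences.
\end{itemize}
Therefore
\begin{equation}\label{eq-du}
\|\nabla^a(\Lambda'_tX_t(S))\|_r\le\tau d^{1/50}\theta^kb .
\end{equation}

\medskip

\noindent{\bf Step 3 - Differences of $m_t$}: Apply the product rule to the second identity in (\ref{eq-cavity}). Since $1+g_t\ge1$ and $m_{t-a}(S\cup\{v\})\le m_{t-a}(S)$, we get
\begin{align*}
|\nabla^am_t(S\cup\{v\})|\le{}&|\nabla^a(\Lambda'_tX_t(S))|+m_{t-a}(S)\,|\nabla^ag_t|\\
&+2\cdot\one\{a=2\}\,|\nabla m_{t-1}(S\cup\{v\})|\,|\nabla g_t| .
\end{align*}
Bound the first term by (\ref{eq-du}). Bound the second by Lemma \ref{lem-decouple}(i) together with (\ref{eq-du}) for $S=\emptyset$, and the third by H\"older's inequality. For $k<K$ this gives
$$
\|\nabla^am_t(S\cup\{v\})\|_r\le C\tau d^{1/50}\theta^kb\le\theta^{k+1}b/2,
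$$
since $\tau\le2L/d$. For the empty set we have $\nabla^am_t(\emptyset)=0$.

\medskip

\noindent{\bf Step 4 - Differences of $Y_t$}: Write the summand in (\ref{eq-Y}) as $F(X_{t-1},\Lambda'_{t-1})+e_t$, where
$$
F(x,y)=\frac{x}{1+xy},\qquad e_t=\frac{\nabla X_t}{1+g_{t-1}} .
$$
For $x\ge0$ and $0\le y\le1$ we have $|F_x|\le1$ and $|F_y|\le x^2$, and the second derivatives of $F$ are at most $2(1+x)^3$ in size.

The terms of $\nabla^aF$ that are linear in the $a$th differences have the forms $|\nabla^aX|$ and $X^2|\nabla^a\Lambda'|$, with indices between $t-2$ and $t-1$. By (\ref{eq-dX}), (\ref{eq-dL}) and Lemma \ref{lem-decouple}(ii), their norms total at most $Cd^{-2/5}b$. When $a=2$, (\ref{eq-Taylor}) also contributes terms of the form
$$
(1+X)^3(|\nabla X|^2+|\nabla\Lambda'|^2).
$$
By H\"older's inequality and (\ref{eq-EN}), these have norm at most $Cd^{3/100}d^{-4/5}t_0^{-2}$.

For $e_t$, we use $|\nabla^ae_t|\le|\nabla^{a-1}e_t|+|\nabla^{a-1}e_{t-1}|$ together with
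$$
|e_t|\le|\nabla X_t|,\qquad|\nabla e_t|\le|\nabla^2X_t|+|\nabla X_{t-1}|\,|\nabla g_{t-1}| .
$$
These give $\|\nabla^ae_t\|_r\le Cd^{-2/5}b$. Averaging over $v$, we obtain
$$
\|\nabla^aY_t\|_r\le Cd^{-2/5}b\le d^{-1/3}b/2 .
$$
Together with Step 3, this proves (\ref{eq-contract}). \qed

\subsection{Completing the proof}

\noindent{\bf Case 1 - $t\ge n^{1/10}$}: Take $t_0=t+1$ and $G=G(n,p)$. Put $W=\ln Y_{t+1}-\ln Y_t$. Outside a negligible event,
\begin{equation}\label{eq-W}
W=\ln\frac{t+1}{tq}-\ln\frac{i_t^2}{i_{t-1}i_{t+1}} .
\end{equation}
By (\ref{eq-crude}) and Lemma \ref{lem-main},
$$
\E|W|\le L^3\,\E|\nabla Y_{t+1}|\le2L^3d^{-1/3}/t\le\eps/(2t).
$$
For fixed $d$ this is not yet a statement with probability tending to $1$, so we show that $W$ is concentrated. By (\ref{eq-W}) and (\ref{eq-cavity}),
$$
W(G)-W(G-v)=\nabla^2\ln(1+g_{t+1}).
$$
By (\ref{eq-Taylor}) and Lemma \ref{lem-main}, the right side has $L^4$ norm at most $C\tau d^{1/50}t^{-2}\le Cd^{1/50}/(nt)$.

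Since $W(G-v)$ does not depend on the edges at $v$, each difference of the vertex-exposure martingale of $W$ has $L^4$ norm at most twice this. Hence (\ref{eq-Burk}) gives
$$
\|W-\E W\|_4\le Cd^{1/50}n^{-1/2}/t\le n^{-2/5}/t .
$$
It follows that $\Pr(|W|>\eps/t)\le Cn^{-8/5}$. A union bound over $t$ finishes this case.

\medskip

\noindent{\bf Case 2 - $t<n^{1/10}$}: Here the second moment is enough. Consider the sizes $s$ with $2\le s\le n^{1/10}+1$ and $q^{-(s-1)}\le d^{2-\eps}$. By (\ref{eq-hj}) with $\nu=n$,
$$
\Var Z_s\le\sum_{j=2}^s\Big(\frac{es^2}{jn}\,q^{-(j-1)/2}\Big)^j .
$$
If $q^{-(j-1)}\le n$, then the $j$th term is at most $(6n^{-3/10})^j$. Otherwise $j>s/2$ and $d\ge n^{9/10}/2$. As $s\le3L/p$, the term is then at most $(6eLd^{-\eps/2})^j\le d^{-\eps j/3}$.

It follows that $\sum_ss^2\Var Z_s=o(1)$, and so a.a.s.\ $|Z_s-1|\le\eps/(20s)$ for all these $s$. Also $Z_0=Z_1=1$. The result now follows from the identity
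$$
\frac{i_t^2}{i_{t-1}i_{t+1}}=\frac{t+1}{tq}\cdot\frac{n-t+1}{n-t}\cdot\frac{Z_t^2}{Z_{t-1}Z_{t+1}} . \eqno\qed
$$

\section{Proofs of Theorem \ref{thm-uni} and Corollary \ref{cor-clt}}\label{sec-uni}

We start with Theorem \ref{thm-uni}, where we may assume $p<1$. Let $k$ be the least integer with $k\ge2$ and $q^{-k}\ge d^{3/2}$. If $k=2$, then $i_0,\ldots,i_k$ is unimodal because $i_0\le i_1$. If $k\ge3$, then it is a.a.s.\ positive and log-concave, by Theorem \ref{thm-lc} with $\eps=1/4$. So it is enough to show that a.a.s.\ $i_{t+1}\le i_t$ for all $t\ge k$.

Say that a vertex is {\em free} for an independent set $I$ if it is outside $I$ and has no neighbour in $I$. The expected number of independent $k$-sets with more than $k$ free vertices is at most
$$
\frac{n^{2k+1}}{k!\,(k+1)!}\,q^{{k\choose2}+k(k+1)}\le4d^{2k+1}d^{-3(3k+1)/4}=4d^{-(k-1)/4}.
$$
To bound the first factor we used $n\le2d$ when $p\ge1/2$, and $k\ge3L/(4p)$ when $p<1/2$. The result is $o(1)$, since $\max\{d,k\}\ge\sqrt n$.

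Enlarging an independent set creates no new free vertices. So a.a.s.\ every independent set of size $t\ge k$ has at most $k$ free vertices. Then $(t+1)i_{t+1}\le ki_t$, which proves the theorem.

\medskip

We turn to Corollary \ref{cor-clt}. Assume $\eps<1/2$, and apply Section \ref{sec-lc} with $\eps/10$ in place of $\eps$. Implied constants may now depend on $d$ and $\lambda$. Put $a_t=i_t\lambda^t$ and
$$
T_1=\lceil(2-\eps/2)L/p\rceil,\qquad T=\lfloor(2-\eps/3)L/p\rfloor .
$$
By Theorem \ref{thm-lc}, a.a.s.\ the second differences of $\ln a_t$ on $[0,T]$ are at most $-p$, and they are of order $1/n$ wherever $t$ is of order $n$.

Let $\mu$ maximize $a_t$ on $[0,T]$. Lemma \ref{lem-ratio} shows that $\mu=\Omega(n)$. The trivial bound $i_{t+1}/i_t\le n/(t+1)$ at $t=\lfloor1/p\rfloor$ gives $i_{t+1}/i_t\le de^{1-pt}$ for larger $t<T$. Hence $\mu\le T_1$.

The terms beyond $T$ do not matter. For $t\ge T_1$ we have $\E a_{t+1}\le d^{-\eps/2}\,\E a_t$, and $T-T_1\ge\eps T_1/13$. By Markov's inequality and Lemma \ref{lem-lower} at $T_1$ with $\eta=\eps^2/50$, a.a.s.\ $\sum_{t>T}a_t=o(a_{T_1})$.

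Apply Lemma \ref{lem-main} with $a=2$ and $r=5$. A.a.s.\ it gives $|\nabla^2Y_t|\le n^{-7/4}$ for all $t\le T$ of order $n$. Also $\nabla Y_t=O(1/n)$ there, by (\ref{eq-W}) and (\ref{eq-crude}). Hence
$$
\nabla^3\ln a_t=\nabla^2\ln Y_t-\nabla^2\ln t=O(n^{-7/4}).
$$
Put $\sigma^{-2}=-\nabla^2\ln a_{\mu+1}$. Since $\nabla\ln a_\mu=O(1/n)$, summation gives
$$
\ln(a_t/a_\mu)=-(t-\mu)^2/(2\sigma^2)+o(1)\qquad\mbox{for }|t-\mu|\le n^{11/20}.
$$
The bound $-p$ on the second differences shows that the other terms in $[0,T]$ sum to $o(a_\mu)$. Thus $P(G,\lambda)=(1+o(1))\sqrt{2\pi}\,\sigma a_\mu$, and the corollary follows.

\section{Proof of Theorem \ref{thm-bip}}\label{sec-bip}

Let $G=G(n,n,p)$ have classes $\cE$ and $\cO$, with $d\to\infty$. In this section $c$ and $C$ are absolute constants, and $\gamma=10^{-4}$. As in \cite{GalvinReg}, we start from the bound $i_t\ge{n\choose t}$ and split independent sets according to the class that they nearly avoid.

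\subsection{The two ends of the sequence}

Let $1\le t\le\gamma n$, and call an independent $t$-set {\em poor} if it has fewer than $4t$ free vertices. Consider a $t$-set with $a$ vertices in one class and $b\ge a$ in the other. The number of free vertices in the second class is distributed as $\mathrm{Bin}(n-b,q^a)$.

If $q^a\ge\sqrt{t/n}$, then the set is poor with probability at most $e^{-\sqrt{tn}/16}$. Otherwise it is independent with probability $q^{ab}\le(t/n)^{t/4}$. Since ${2n\choose t}\le3^t{n\choose t}$, the expected number of poor sets divided by ${n\choose t}$ is at most
$$
e^{-\sqrt{tn}/32}+(81t/n)^{t/4}.
$$
The sum of this over $t$ is $o(1)$. So a.a.s., for every $t\le\gamma n$, at most half of the independent $t$-sets are poor. Then $(t+1)i_{t+1}\ge2ti_t$, and the sequence increases on $[0,\gamma n]$.

At the other end, $\Pr(\alpha(G)\ge1.1n)\le4^nq^{n^2/100}=o(1)$. So by (\ref{eq-LM}) the sequence a.a.s.\ decreases from $3n/4$ onwards. It remains to treat $J=[\gamma n/3,4n/5]$.

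\subsection{The two phases}

Put $s=\lceil\sqrt n+n/d\rceil$, and note that $s\ln d=o(n)$. Let $i_t^\cE$ count the independent $t$-sets with at most $2s$ vertices in $\cE$, and define $i_t^\cO$ similarly. For $t\in J$ these two families are disjoint. The expected number of remaining independent $t$-sets, divided by ${n\choose t}$, is at most
$$
2\sum_{2s<a\le t/2}{n\choose a}4^aq^{at/2}\le2\sum_{a>2s}\big(4ede^{-\gamma d/6}\big)^a\le e^{-s}.
$$
So a.a.s.
\begin{equation}\label{eq-phases}
i_t=(1+O(n^{-3}))(i_t^\cE+i_t^\cO)\qquad\mbox{for all }t\in J .
\end{equation}

For $\lambda\in[\gamma/10,10]$, let $\langle\cdot\rangle_\lambda$ refer to the hard-core model restricted to sets $I$ for which $A=I\cap\cE$ has size at most $2s$. Write $N(A)$ for the neighbourhood of $A$. The law of $A$ is proportional to
$$
w(A)=\lambda^{|A|}(1+\lambda)^{-|N(A)|}.
$$
Given $A$, the variable $|I|-|A|$ has law $\mathrm{Bin}(n-|N(A)|,\lambda/(1+\lambda))$.

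\begin{lemma}\label{lem-phase}
A.a.s., uniformly in $\lambda$, the mean of $|N(A)|$ and the variances of $|A|$ and $|N(A)|$ are all $o(n)$. Moreover $M^\cE:=\langle|I|\rangle_1$ a.a.s.\ satisfies $M^\cE=\E M^\cE+o(\sqrt n)$.
\end{lemma}

\noindent{\em Proof}: We use the exchange of clusters between two samples, as in \cite{BS}. Call $\Gamma\subseteq\cE$ {\em $2$-linked} if $\Gamma\cup N(\Gamma)$ induces a connected graph. Take independent samples $A_1,A_2$. If $|A_1\cup A_2|\le2s$, let $\Gamma_v$ be the maximal $2$-linked subset of $A_1\cup A_2$ containing $v$ (empty if there is none), and put $\zeta_v=|\Gamma_v|+|N(\Gamma_v)|$. If $|A_1\cup A_2|>2s$, put $\zeta_v=2n$.

In the first case, exchanging $A_1$ and $A_2$ on any maximal $2$-linked subset preserves their joint law. Let $f$ be one of $|A|$, $|N(A)|$ and $|A|-|N(A)|/2$. Then $f(A_1)-f(A_2)$ is a sum over these subsets, with conditionally independent symmetric signs. Consequently
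\begin{equation}\label{eq-swap}
\Var_\lambda f\le\sum_{v\in\cE}\langle\zeta_v^2\rangle_\lambda,\qquad
|\Cov_\lambda(\one\{v\in A\},f)|\le\langle\zeta_v\rangle_\lambda .
\end{equation}
Also $\langle|N(A)|\rangle_\lambda\le\sum_v\langle\zeta_v\rangle_\lambda$. We claim that
\begin{equation}\label{eq-zeta}
\E\sup_\lambda\langle\zeta_v^2\rangle_\lambda=o(1).
\end{equation}

Put $z=1/(1+\gamma/10)$, so that $w(\Gamma)\le10^{|\Gamma|}z^{|N(\Gamma)|}$. For $|\Gamma|=k$,
$$
\E z^{|N(\Gamma)|/2}=\big(1-(1-\sqrt z)(1-q^k)\big)^n\le e^{-c\min\{n,dk\}} .
$$
For $k\le2s$ we have $k\ln d=o(\min\{n,dk\})$. Since $w(\emptyset)=1$, it follows that
$$
\E\sup_\lambda\langle\one\{|A|>s\}\rangle_\lambda\le\sum_{s<k\le2s}(10ed)^ke^{-c\min\{n,dk\}}\le e^{-s}.
$$
This disposes of the case $|A_1\cup A_2|>2s$.

Now let $\Gamma\ni v$ be $2$-linked, of size $k\le2s$. Deleting $\Gamma$ from both samples shows that the probability of $\Gamma_v=\Gamma$ is at most
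$$
\sum_{B_1\cup B_2=\Gamma}w(B_1)w(B_2)\le300^kz^{|N(\Gamma)|}.
$$
So $\Gamma$ contributes at most $C^kz^{|N(\Gamma)|/2}$ to $\langle\zeta_v^2\rangle_\lambda$. This bound is a decreasing function of $G$, whereas being $2$-linked is an increasing event. By Harris's inequality the two are negatively correlated.

Each $2$-linked $k$-set containing $v$ is the part in $\cE$ of a tree rooted at $v$ with at most $2k-2$ edges. There are at most $4^j$ rooted trees with $j$ edges, so the expected number of such sets is at most $(4d)^{2k}$. The total contribution to (\ref{eq-zeta}) is therefore at most
$$
\sum_{1\le k\le2s}(Cd^2)^ke^{-c\min\{n,dk\}}=o(1).
$$
This proves (\ref{eq-zeta}), and the first assertion follows by Markov's inequality.

For the second assertion take $\lambda=1$, so that $M^\cE=n/2+\langle f\rangle_1$ with $f=|A|-|N(A)|/2$. Deleting $v\in\cE$ from $G$ amounts to conditioning on $v\notin A$, an event of probability at least $1/2$. By (\ref{eq-swap}), this changes $M^\cE$ by at most $2\langle\zeta_v\rangle_1$. The neighbourhoods of the vertices of $\cE$ are independent, so the Efron--Stein inequality and (\ref{eq-zeta}) give $\Var M^\cE=o(n)$. \qed

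\subsection{The middle of the sequence}

Assume that (\ref{eq-phases}) holds, and that Lemma \ref{lem-phase} holds for both classes. By symmetry, $M^\cE$ and the analogous $M^\cO$ are both $M+o(\sqrt n)$ for a single number $M=n/2+o(n)$.

For $t\in J$, write $\langle\cdot\rangle_{(t)}$ for the uniform law on the sets counted by $i_t^\cE$. The number of these sets with a given $A$ is ${n-|N(A)|\choose t-|A|}$. Passing from $t$ to $t+1$ multiplies this number by
$$
\rho_t=\frac{n-|N(A)|-t+|A|}{t+1-|A|}.
$$
On the support of $\langle\cdot\rangle_{(t)}$ we have $\rho_t\ge0$ and $\rho_t\rho_{t+1}\le(1-1/n)\rho_t^2$. Hence
\begin{equation}\label{eq-rho}
i^\cE_{t+1}/i^\cE_t=\langle\rho_t\rangle_{(t)},\qquad i^\cE_{t+2}/i^\cE_t\le(1-1/n)\langle\rho_t^2\rangle_{(t)} .
\end{equation}

Choose any $\lambda$ with $|\langle|I|\rangle_\lambda-t|\le2\sqrt n$. Such a $\lambda$ exists by continuity, since $\langle|I|\rangle_\lambda=n\lambda/(1+\lambda)+o(n)$. By Lemma \ref{lem-phase}, with $\lambda$-probability at least $1/2$ the set $A$ has $|N(A)|\le n/2$ and puts the conditional mean of $|I|$ within $3\sqrt n$ of $t$. So the event $|I|=t$ has probability at least $c/\sqrt n$. Its conditional probability given any $A$ is at most $C/\sqrt n$. Therefore the law of $A$ under $\langle\cdot\rangle_{(t)}$ is at most $C$ times its law under $\langle\cdot\rangle_\lambda$.

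The function $\rho_t$ is $(C/n)$-Lipschitz in $(|A|,|N(A)|)$. Let $\bar\rho_t$ be its value at the $\lambda$-means of these two variables, so that $\bar\rho_t\ge c$. Then Lemma \ref{lem-phase} gives
\begin{equation}\label{eq-rhovar}
\langle(\rho_t-\bar\rho_t)^2\rangle_{(t)}=o(1/n).
\end{equation}
By (\ref{eq-rho}), $i_t^\cE$ is log-concave on $J$, and the same is true of $i_t^\cO$.

Suppose now that $|t-M|\le\sqrt n+3$. We may then take $\lambda=1$ for both classes, and we find that
$$
\bar\rho_t=1+\frac{2M^\cE-2t-1}{t+1-\langle|A|\rangle_1}=1+\frac{4(M-t)}{n}+o(n^{-1/2}).
$$
The final expression is the same for $\cO$. So $\rho_t$ has variance $o(1/n)$ even under the uniform law on the union of the two families. Writing $j_t=i_t^\cE+i_t^\cO$, we obtain from (\ref{eq-rho}) and (\ref{eq-rhovar}) that
$$
j_tj_{t+2}\le\Big(1-\frac1{2n}\Big)j_{t+1}^2\qquad\mbox{for }|t-M|\le\sqrt n+3 .
$$
The formula for $\bar\rho_t$ and the log-concavity of each phase also show that, on $J$,
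$$
\frac{j_{t+1}}{j_t}\ge1+\frac3{\sqrt n}\ \mbox{ for }t\le M-\sqrt n,\qquad
\frac{j_{t+1}}{j_t}\le1-\frac3{\sqrt n}\ \mbox{ for }t\ge M+\sqrt n .
$$
The margins in these three inequalities are much larger than the error in (\ref{eq-phases}). So $i_t$ increases up to $M-\sqrt n$, is log-concave across the window around $M$, and decreases from $M+\sqrt n$ onwards. This completes the proof. \qed

\end{document}
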